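\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Lieb--Schultz--Mattis in the continuum]
{The Lieb--Schultz--Mattis theorem for many-body Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
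\keywords{many-body Schr\"odinger operators, spectral gap, filling factor,
screened Coulomb interaction}

\begin{abstract}
We consider fermions or bosons at bounded density in a periodic potential on a
torus of length $L$ and dimension $d\ge2$, interacting through a repulsive pair
potential. There is no tight-binding approximation and no ultraviolet cutoff.
We prove that if the number of particles per lattice layer has denominator $q$,
then at least $q$ eigenvalues lie within $L^{-\kappa}$ of the ground state
energy.

The result covers screened Coulomb potentials, singularities included, as well
as smooth potentials with integrable power law tails. For smooth, rapidly
decaying interactions every $\kappa<1$ is allowed. In particular, a crystal with
screened Coulomb forces and an odd number of electrons per cell cannot have a
unique ground state with a gap that is uniform in the size of the torus.
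\end{abstract}

\maketitle

\section{Introduction and Results}\label{s-results}

This paper concerns the low-lying spectrum of interacting particles in a
crystal. For independent fermions, a gap above a non-degenerate ground state
requires completely filled bands, and hence an integer number of particles per
unit cell. Oshikawa \cite{Oshikawa} argued that this rule survives interactions
of any strength, in any dimension. For lattice models this is now a theorem,
the higher dimensional Lieb--Schultz--Mattis (LSM) theorem
\cite{Hastings,NS,BBDF2}.

We prove it for the many-body Schr\"odinger operator itself. The lattice proofs
rest on a finite speed of propagation, which is absent here. Our main step is
to construct a lattice Hamiltonian which bounds the Schr\"odinger operator from
above, has almost the same ground state energy, and has a propagation speed
much smaller than the length of the system.

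\medskip

Let $d\ge2$ and $\TT=\prod_{\nu=1}^d\RR/L_\nu\ZZ$, with integers
$3\le L_\nu\le L_1=:L$. The one-particle operator is
\[
 h=T-i\sum_{\nu=1}^d(A_\nu\partial_\nu+\partial_\nu A_\nu)+V,
 \qquad T=-\nabla\cdot G\nabla ,
\]
on $L^2(\TT;\CC^\sigma)$. Here $G$ is a constant, real, positive definite
matrix, so that any Bravais lattice is covered by a linear change of variables.
We study
\begin{equation}\label{e-H}
 H=H_N=\sum_{j=1}^N h_j+\sum_{i<j}U^{\per}(x_i-x_j)
\end{equation}
on the antisymmetric or on the symmetric $N$-fold tensor product. The function
$U^{\per}$ is the periodization to $\TT$ of a function $U$ on $\RR^d$. Writing
$W^t$ for the $L^2$-Sobolev space of order $t$, we assume the following for
some $\alpha>(d-3)/2$ and $\beta>d$.

\smallskip\noindent
(H1) The $A_\nu$ and $V$ are $\ZZ^d$-periodic with values in the Hermitian
matrices. The $A_\nu$ are smooth, $V\in W^\alpha_{\loc}$, and
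$|V(x)|\le C/\dist(x,\mathcal N+\ZZ^d)$ for a finite set
$\mathcal N\ne\emptyset$.

\smallskip\noindent
(H2) $U$ is even, $U\in W^\alpha_{\loc}$, and $0\le U(x)\le C/|x|$. Outside
some ball $U$ is smooth, with $|\partial^mU(x)|\le C_m|x|^{-\beta-|m|}$ for all
multi-indices $m$. For bosons we also assume $U\ge c>0$ near the origin.

\smallskip
Then $H$ is defined by its quadratic form and has discrete spectrum. We denote
its eigenvalues by $E_1\le E_2\le\dots$, counting multiplicity. Let $\mathsf e$
be an orthogonal projection in $\CC^\sigma$ which commutes with all $A_\nu(x)$
and $V(x)$. The \emph{charge} $Q=\sum_j\mathsf e_j$ commutes with $H$. The
choice $\mathsf e=1$, that is $Q=N$, is always possible.

\begin{thm}\label{t-main}
Assume {\rm(H1)} and {\rm(H2)}. Let $\rho>0$, let $q\ge2$ be an integer, and
let $\kappa>0$ satisfy
\begin{equation}\label{e-kappa}
 \kappa+\frac{d+\kappa}{2\alpha+3}+\frac{d+2\kappa}{\beta+2}<1 .
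\end{equation}
There is an $L_0$ such that the following holds for $L\ge L_0$ and
$1\le N\le\rho|\TT|$. If $H$ has a ground state of charge $Q_0$, and the
denominator of $Q_0/L$ in lowest terms is at least $q$, then
\[
 E_q-E_1\le L^{-\kappa}.
\]
\end{thm}

\noindent
\textbf{Remarks:} i) The screened Coulomb potential $e^{-m|x|}/|x|$, $m>0$,
belongs to $W^\alpha_{\loc}$ for all $\alpha<(d-2)/2$. Thus the theorem applies,
in every dimension, when $U$ is this potential and $V$ is generated by a
periodic array of screened point nuclei of any charge. One may take any
$\kappa<1/5$ if $d=3$ and any $\kappa<1/4$ if $d=2$.

\smallskip\noindent
ii) For smooth $V$ and $U$, every $\beta>d$ is allowed, with any
$\kappa<(\beta+2-d)/(\beta+4)$. If $U$ is a Schwartz function, this gives every
$\kappa<1$. The theorem is false for $\kappa>1$. Indeed, take free spinless
fermions with $G=1$, $L_2=\dots=L_d=3$ and odd $N\in[L/4,L/2]$. Then
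$E_2-E_1=4\pi^2N/L^2\ge\pi^2/L$ for $L>6$.

\smallskip\noindent
iii) Suppose that $Q=N$ and that the filling $N/|\TT|$ equals $a/q$ in lowest
terms. The arithmetic hypothesis then holds whenever $L_2\cdots L_d$ is
relatively prime to $q$. The same restriction on the cross section appears in
the lattice results \cite{Oshikawa,Hastings,NS}.

\smallskip\noindent
iv) Periodic vector potentials, Zeeman terms and smooth spin-orbit couplings
are included, and time reversal symmetry is not needed. Hard cores and the
non-integrable tail of the unscreened Coulomb potential are not covered.

\smallskip
For electrons, band theory requires an \emph{even} filling. This rule persists
as well.

\begin{cor}\label{c-odd}
Let $\sigma=2$, let $A_\nu$ and $V$ be scalar, and assume {\rm(H1)}, {\rm(H2)}
and \eqref{e-kappa}. Let $N/|\TT|$ be a fixed odd integer. Then
$E_2-E_1\le L^{-\kappa}$ whenever $L$ is large and $L_2\cdots L_d$ is odd.
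\end{cor}

Let us compare these statements with earlier work. The original argument of
Lieb, Schultz and Mattis \cite{LSM}, developed further in \cite{AL,YOA},
multiplies the ground state by a slowly varying phase. It applies to
\eqref{e-H} and gives $E_q-E_1\le CN/L^2$. At positive density on a torus with
comparable sides, this bound does not tend to zero when $d\ge2$. Oshikawa's
argument assumes that the gap stays open while a flux is threaded through the
torus. Hastings \cite{Hastings} removed this assumption, and Nachtergaele and
Sims \cite{NS} gave a complete proof of the bound $C\log L/L$ for quantum spin
systems. Bachmann, Bols, De Roeck and Fraas \cite{BBDF1,BBDF2} derived the
theorem, including its $q$-fold version for lattice fermions, from an index
theorem. Ma \cite{Ma} treated lattice models with power law interactions; for
density-density couplings in $d\ge2$ his condition is
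$\beta>\max(3d-1,4d-3)$. For the use of filling constraints in real crystals,
see \cite{WPVZ}.

The rigorous proofs in $d\ge2$ all use Lieb--Robinson bounds \cite{LR}. In the
continuum such bounds are known for smeared interactions \cite{GNRS,HLS}, for
Hamiltonians built from localized frames \cite{BDN}, and, very recently, for
fermions in one dimension \cite{LLS}. None of them applies to \eqref{e-H} with
$d\ge2$. To our knowledge, Theorem~\ref{t-main} is new even for $V\in C^\infty$
and $U\in C_c^\infty$.

We do not estimate the dynamics of $H$ at all. Instead we distribute each wave
function over overlapping Dirichlet boxes. The second order part of the kinetic
energy then acts inside the boxes, where it does not contribute to the
Lieb--Robinson velocity. The coupling between boxes is of first order, and so
is a Coulomb singularity. Above a momentum $\Lambda\ll L$ we replace these
terms by an on-site upper bound. This raises the ground state energy by only
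about $N\Lambda^{-2\alpha-3}$. Truncation of unbounded local degrees of freedom
is familiar for lattice bosons, see e.g.\ \cite{ATBSW}. Here, however, simply
discarding the high momenta would cost a further factor $\Lambda$, which is too
much for Coulomb singularities. The last step, on the lattice, is the argument
of \cite{BBDF2} with explicit dependence on the parameters.

\smallskip
The paper is organized as follows. Section~\ref{s-ground} contains a priori
bounds on the ground state. In Section~\ref{s-compare} we construct the lattice
Hamiltonian. Theorem~\ref{t-main} and Corollary~\ref{c-odd} are proved in
Section~\ref{s-gap}.

\section{Bounds on the ground state}\label{s-ground}

\subsection{Preliminaries}
Constants $c,C>0$ may depend on $d$, $\sigma$, $G$, the potentials, $\rho$, $q$
and the exponents we fix, but never on $\TT$ or $N$. We always take $L$ large.
By $O(L^{-\infty})$ we mean a quantity that is $O(L^{-k})$ for every $k$.

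Let $\Gamma$ be the image of $\ZZ^d$ in $\TT$, with the maximum metric. Fix a
real $\chi\in C_c^\infty((-1,1)^d)$ such that the translates
$\chi_z=\chi(\cdot-z)$ obey $\sum_z\chi_z^2=1$. The norm of $W^t(\TT)$ is
denoted by $\|\cdot\|_t$. Recall that $\|f\|_t^2$ is comparable to
$\sum_{z\in\Gamma}\|\chi_zf\|_t^2$, uniformly in $\TT$.

Since $d\ge2$, Hardy's inequality
$\||x|^{-\theta}f\|\le C_\theta\|(-\Delta)^{\theta/2}f\|$ holds on $\RR^d$ for
$0<\theta<1$. It yields
\begin{equation}\label{e-hardy}
 |\la f,Yg\ra|\le C_\theta\|f\|_\theta\|g\|_{1-\theta},\qquad 0<\theta<1,
\end{equation}
for $Y=V$, and for any $Y$ with $|Y(x)|\le1+1/\dist(x,a)$, $a\in\TT$. In
particular $h\ge-c\Delta-C$, and the form of $H_n$ is closed on $W^1(\TT^n)$.

Let $\cE(n)$ be the ground state energy of $H_n$, with $\cE(0)=0$. If $\Phi$ is
a ground state of $H_n$ and $F$ is a symmetric Lipschitz function on $\TT^n$,
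then
\begin{equation}\label{e-gs}
 \la F\Phi,(H_n-\cE(n))F\Phi\ra\le C_0\la\Phi,|\nabla F|^2\Phi\ra,
 \qquad C_0=2\|G\| .
\end{equation}
Indeed, for real $F$ the left side equals
$\la\Phi,\sum_j(\nabla_jF\cdot G\nabla_jF)\Phi\ra$. This is the double
commutator identity behind the IMS formula \cite[Section~3.1]{CFKS}; terms of
order at most one drop out of it. For complex $F$ use $H_n-\cE(n)\ge0$ and
split $F$ into real and imaginary parts.

From now on $\Psi$ is a normalized ground state of $H$ of charge $Q_0$. We
choose it to be an eigenvector of all translations by elements of $\Gamma$, and
write $\la F\ra=\la\Psi,F\Psi\ra$.

\subsection{Adding and removing particles}

\begin{lem}\label{l-mu}
There is a constant $\mu\ge0$ such that $\cE(n)\le\cE(n-1)+\mu$ for
$1\le n\le N$. It depends on the pair potential only through an upper bound
for its $L^1$ norm.
\end{lem}

\begin{proof}
Choose $\delta\in(0,1/4)$ so that a ball of radius $2\delta$ has volume at most
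$1/(2\rho)$. For $a\in\TT$ let $0\le\eta_a\le1$ vanish on the ball
$B(a,\delta)$, equal one outside $B(a,2\delta)$, and obey
$|\nabla\eta_a|\le1/\delta$. Put $F_a=\prod_j\eta_a(x_j)$. Let $f_a$ be the
translate by $a$ of a fixed normalized element of
$C_c^\infty(B(0,\delta);\CC^\sigma)$, and let $\Phi$ be a normalized ground
state of $H_{n-1}$.

The $n$ functions obtained from $f_a\otimes F_a\Phi$ by choosing which particle
is in the state $f_a$ have disjoint supports. So (anti)symmetrization does not
change the Rayleigh quotient, and \eqref{e-gs} gives
\[
 (\cE(n)-\cE(n-1))\|F_a\Phi\|^2\le C+\Big\la\Phi,\sum_j
 \big(C_0|\nabla\eta_a|^2+|f_a|^2*U^{\per}\big)(x_j)\,\Phi\Big\ra .
\]
Now average over $a\in\TT$. The right side has mean at most
$C+\rho\|U\|_{L^1}$, while $\|F_a\Phi\|^2$ has mean at least $1/2$.
\end{proof}

For a configuration of particles, let $n_*$ be the largest number of them in
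any of the cubes $z+[0,1)^d$, $z\in\Gamma$. The next bound is an Agmon type
estimate \cite{Agmon} in the local particle number.

\begin{lem}\label{l-number}
We have $\la e^{cn_*}\ra\le\exp(C(\log L)^d)$.
\end{lem}

\begin{proof}
Fix $z\in\Gamma$. Let $\phi(x)=\frac12e^{-\dist(x,z)}$ and
$\psi=(1-\phi^2)^{1/2}$, so that $|\nabla\phi|,|\nabla\psi|\le\phi$. Put
$M=\sum_j\phi(x_j)^2$. We claim that for every $K>0$
\begin{equation}\label{e-coercive}
 H-E_1\ge K(M-a),\qquad a=C_K(\log L)^d .
\end{equation}

Apply the IMS formula with the partition of unity
$F_I=\prod_{j\in I}\phi(x_j)\prod_{j\notin I}\psi(x_j)$,
$I\subset\{1,\dots,N\}$. The localization error is at most $CM$. In the term
with index $I$, drop the non-negative interaction between $I$ and its
complement. Multiplication by $F_I$ preserves the symmetry in the variables
outside $I$, so these contribute at least $\cE(N-|I|)\ge E_1-\mu|I|$. Summing
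over $I$, we obtain
\begin{equation}\label{e-ims}
 H-E_1\ge\sum_j\big(\phi(h-C)\phi\big)_j
 +\sum_{i<j}\phi(x_i)^2\phi(x_j)^2\,U^{\per}(x_i-x_j).
\end{equation}

For fermions, use $h-C-K\ge-C_K1(-\Delta\le C_K)$. The non-negative operator
$\phi\,1(-\Delta\le C_K)\,\phi$ has trace at most $C_K'\|\phi\|^2\le C_K''$. By
the Pauli principle the first sum in \eqref{e-ims} is therefore at least $KM$
minus a constant, and \eqref{e-coercive} follows.

For bosons, the first sum is at least $-CM$. Divide $\TT$ into cubes of a fixed
size, so small that $U^{\per}(x-x')\ge c$ if $x,x'$ lie in the same cube. Let
$M'$ be the part of $M$ coming from one cube. The pairs in this cube contribute
at least $\frac c2(M'^2-M')\ge(K+C)M'-C_K$ to \eqref{e-ims}. We use this for
the $O((\log L)^d)$ cubes within distance $d\log L$ of $z$. The remaining cubes
contribute at most $NL^{-2d}\le\rho$ to $M$. Again \eqref{e-coercive} follows.

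Now take $F=e^M$ in \eqref{e-gs}, noting that $|\nabla M|^2\le M$, and take
$K=2C_0$ in \eqref{e-coercive}. This gives $\la(M-2a)e^{2M}\ra\le0$, and hence
\[
 \la e^{2M}\ra\le\la(1+2a-M)e^{2M}\ra\le(1+2a)e^{2+4a}.
\]
Each particle in $z+[0,1)^d$ adds at least a fixed positive amount to $M$. It
remains to sum over $z$.
\end{proof}

\subsection{Decay in momentum}
For functions of $N$ particles, $\|\cdot\|_t$ is the $W^t$ norm in $x_1$ and
the $L^2$ norm in $y=(x_2,\dots,x_N)$. As in \cite{HO}, we eliminate the other
particles by the inequality $H_{N-1}\ge\cE(N-1)$.

\begin{lem}\label{l-momentum}
With $s=\alpha+2$, we have $\|\Psi\|_s\le(\log L)^C$.
\end{lem}

\begin{proof}
On $\RR^d$, multiplication is continuous from $W^\alpha\times W^r$ to $W^t$ if
$\alpha+r>0$, $t\le\min(\alpha,r)$ and $t<\alpha+r-d/2$; see
\cite[Theorem~8.3.1]{Hormander}. Since $\alpha>(d-3)/2$, we may take
\begin{equation}\label{e-r}
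 1\le r\le s-\tfrac12,\qquad t=r-\tfrac32 .
\end{equation}
Let $Y_y=V+\sum_{j\ge2}U^{\per}(\cdot-x_j)$ and $n(y)=1+n_*(y)$. By (H2) the
local $W^\alpha$ norms of $U$ are summable over $\ZZ^d$. Hence those of $Y_y$
are at most $Cn(y)$, and $Y_y$ maps $W^r(\TT)$ to $W^{r-3/2}(\TT)$ with norm at
most $Cn(y)$.

By Lemma~\ref{l-mu}, $\mathsf K:=H_{N-1}-E_1+\mu+1\ge1$, where $H_{N-1}$ acts
on the last $N-1$ particles. The eigenvalue equation reads
\[
 (T_1+\mathsf K)\Psi=Z:=\big(\mu+1-(h-T-V)_1-Y_y(x_1)\big)\Psi .
\]
As the form of $H$ is invariant under permutations, this equation may be tested
against any function in $W^1(\TT^N)$, symmetric or not. Expand $\Psi$ in a
Fourier series in $x_1$ and test against its $k$-th term. This gives
$(1+k\cdot Gk)\|\hat\Psi(k)\|\le\|\hat Z(k)\|$. Thus, for $r$ as in
\eqref{e-r},
\[
 \|\Psi\|_{r+1/2}\le C\|Z\|_{r-3/2}\le C\|n\Psi\|_r .
\]
Starting from $r=1$ and using $n\le N$, we see that $\|\Psi\|_s<\infty$. Now
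take $r=s-1/2$. Since $n$ does not depend on $x_1$, H\"older's inequality in
$(k,y)$ yields
\[
 \|\Psi\|_s\le C\|n\Psi\|_{s-1/2}
 \le C\|n^{2s}\Psi\|^{1/(2s)}\,\|\Psi\|_s^{1-1/(2s)} .
\]
So $\|\Psi\|_s\le C\|n^{2s}\Psi\|$, and Lemma~\ref{l-number} finishes the proof.
\end{proof}

\subsection{Removing the tail of the interaction}
If there are few low-lying eigenvalues, long density waves are suppressed. This
lets us bound the tail of $U$ from above by a potential of finite range. The
trial states in the proof are in the spirit of \cite{KT}.

\begin{lem}\label{l-tail}
Let $\eps>0$ and $L^\eps\le R\le L$, and assume $E_q-E_1\ge\gamma_0>0$. There
is an even potential $U'$, vanishing for $|x|>R/2$, with
\begin{equation}\label{e-Uprime}
 0\le U'(x)\le C|x|^{-1}(1+|x|)^{1-\beta},
\end{equation}
such that the operator \eqref{e-H} with $U'$ in place of $U$ equals
$H+\cV+c_N$. Here $c_N$ is a number with $|c_N|\le CN$, and $\cV\ge0$ is a
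function with
\[
 \la\cV\ra\le C\gamma_0^{-1}L^dR^{-\beta-2}+L^{-1}.
\]
\end{lem}

\begin{proof}
For $k$ in the dual lattice of $\TT$ put $\xi_k=\sum_je^{ik\cdot x_j}$. We first
show
\begin{equation}\label{e-xi}
 \la|\xi_k|^2\ra\le C\gamma_0^{-1}N|k|^2,\qquad 0<|k|\le1/q .
\end{equation}
The functions $F_j=|\xi_k|(\xi_k/|\xi_k|)^j$, $j=1,\dots,q$, are Lipschitz with
$|\nabla F_j|^2\le q^2N|k|^2$. The vectors $F_j\Psi$ all have norm
$\|\xi_k\Psi\|$, which we may assume to be non-zero. They belong to distinct
characters of the translation group $\Gamma$, so they are orthogonal, also with
respect to the form of $H$. The min-max principle and \eqref{e-gs} give
$\gamma_0\le C_0q^2N|k|^2/\|\xi_k\Psi\|^2$, which is \eqref{e-xi}.

Fix a large integer $m>d+2$. Let $0\le\eta\le1$ be smooth and even, equal to
one for $|x|\le1/4$ and to zero for $|x|\ge1/2$. By (H2) and integration by
parts, the Fourier transform of $(1-\eta(\cdot/R))U$ is bounded in modulus by
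$CR^{d-\beta}(1+R|k|)^{-m}$.

Let $Y$ be the product of the Bessel kernel, whose Fourier transform is
$(1+|k|^2)^{-m/2}$, with $\zeta*\zeta$, where $\zeta=\eta(2\,\cdot)$. Then $Y$
is even, bounded, non-negative and supported in $|x|\le1/2$. Since
$\hat\zeta^2$ is a non-negative Schwartz function, $\hat Y(k)$ is bounded above
and below by positive multiples of $(1+|k|)^{-m}$. Put
\[
 U'=\eta(\cdot/R)\,U+C_1R^{-\beta}Y(\cdot/R).
\]
Then \eqref{e-Uprime} holds. If $C_1$ is large, the Fourier transform $v$ of
$U'-U$ satisfies $0\le v(k)\le CR^{d-\beta}(1+R|k|)^{-m}$. The difference of
the two Hamiltonians is
\[
 \frac1{2|\TT|}\sum_kv(k)(|\xi_k|^2-N)=\cV+c_N,\qquad
 \cV:=\frac1{2|\TT|}\sum_{k\ne0}v(k)|\xi_k|^2 ,
\]
and $|c_N|\le CN$. A ball of radius $K\ge1/L$ contains at most $C(KL)^d$ points
of the dual lattice. So by \eqref{e-xi} the terms with $|k|\le1/q$ contribute
at most $C\gamma_0^{-1}R^{d-\beta}R^{-2}(L/R)^d$ to $\la\cV\ra$. Using
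$|\xi_k|\le N$, the others contribute at most $CL^{2d}R^{-m}$. This is less
than $L^{-1}$ if $m\eps>2d+1$.
\end{proof}

\section{Comparison with a lattice system}\label{s-compare}

\subsection{Lattice systems}
A \emph{lattice system} of charge $Q_0$, range $R$ and strength $g$ consists of
the following objects on a finite dimensional Hilbert space $\cK\ne\{0\}$.

\smallskip\noindent
(1) Unital $*$-algebras $\cA_X$ of operators, $X\subset\Gamma$, which increase
with $X$ and commute for disjoint sets.

\noindent
(2) Self-adjoint operators $Q_z\in\cA_{\{z\}}$ with integer spectrum whose sum
is the number $Q_0$.

\noindent
(3) A Hamiltonian $\hat H=\sum_zD_z+\sum_X\Phi_X$ with self-adjoint
$D_z\in\cA_{\{z\}}$ and $\Phi_X\in\cA_X$. We require that $\Phi_X=0$ unless
$|X|\le4$ and $\diam X\le R$, and that $\sum_{X\ni z}\|\Phi_X\|\le g$ for all
$z$.

\noindent
(4) A unitary $\tau$, conjugation by which shifts the indices of $\cA_X$,
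$Q_z$, $D_z$ and $\Phi_X$ by $(1,0,\dots,0)$.

\smallskip\noindent
Note that the on-site terms $D_z$ do not enter the strength. We denote the
eigenvalues of $\hat H$ by $\hat E_1\le\hat E_2\le\dots$.

\begin{prop}\label{p-compare}
Let $0<\eps<1$, $1\le\Lambda\le L$ and $L^\eps\le R\le L$, and assume
$E_q-E_1\ge\gamma_0>0$. There is a lattice system of charge $Q_0$, range $R$
and strength $CL^{3\eps}\Lambda$, with $\|\hat H\|,\|Q_z\|\le L^C$, such that
\begin{align}
 \hat E_j&\ge\min(E_j,E_1+1)\qquad\text{for all }j\le\dim\cK,\label{e-lower}\\
 \hat E_1&\le E_1+C\big(L^{d+2\eps}\Lambda^{-2\alpha-3}
 +\gamma_0^{-1}L^dR^{-\beta-2}+L^{-1}\big).\label{e-upper}
\end{align}
\end{prop}

The proof takes up the rest of this section. Let $U'$, $\cV$ and $c_N$ be as in
Lemma~\ref{l-tail}, and let $\cE'(n)$ be the ground state energies for the pair
potential $U'$. By \eqref{e-Uprime} we may enlarge $\mu$ so that
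Lemma~\ref{l-mu} holds for $\cE'$ too.

\subsection{Dirichlet decoupling}
Let $B_z=z+(-1,1)^d$ and
$\mathfrak h=\bigoplus_{z\in\Gamma}L^2(B_z;\CC^\sigma)$, and write $1_z$ for
the projection onto the $z$-th summand. Let $D$ be the direct sum of the
Dirichlet realizations of $T$ on the $B_z$, and put $\omega=(1+D)^{1/2}$. The
map $J\psi=(\chi_z\psi)_z$ is an isometry of $L^2(\TT;\CC^\sigma)$ into
$\mathfrak h$. We have
\begin{equation}\label{e-J}
 \|\omega^tJ\psi\|\le C_t\|\psi\|_t\quad(t\ge0),\qquad
 \|\chi_z1_zf\|_\theta\le C\|\omega^\theta1_zf\|\quad(0\le\theta\le1).
\end{equation}
These bounds are clear for even integers $t$ and for $\theta\in\{0,1\}$, and
follow in general by interpolation.

With $\Pi=JJ^*$ and $\Pi^\perp=1-\Pi$, define the forms
\[
 \tilde h=JhJ^*+\Pi^\perp(D+\mu+1)\Pi^\perp,\qquad
 w=(J\otimes J)\,U'^{\,\per}(x_1-x_2)\,(J\otimes J)^* .
\]
They are defined on the form domain of $D$, which is preserved by $\Pi$. On the
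(anti)symmetric $N$-fold product of $\mathfrak h$ let
\[
 \tilde H=\sum_j\tilde h_j+\sum_{i<j}w_{ij}-c_N .
\]
This operator conserves the number $m$ of particles in $\Ran\Pi^\perp$. For
$m=0$ it is unitarily equivalent to $H+\cV\ge H$. For $m\ge1$ it is bounded
below by
\[
 \cE'(N-m)+m(\mu+1)-c_N\ge\cE'(N)-c_N+m\ge E_1+1 .
\]
Hence the $j$-th min-max value of $\tilde H$ satisfies
\begin{equation}\label{e-tildeE}
 \tilde E_j\ge\min(E_j,E_1+1).
\end{equation}

Next we describe $r:=\tilde h-D$. The projection $\Pi$ is multiplication by the
smooth matrix $(\chi_z\chi_{z'})$. So the second order parts of $JTJ^*$ and
$\Pi^\perp D\Pi^\perp$ are $\Pi D$ and $\Pi^\perp D$, which add up to $D$. It
follows that $r-JVJ^*$ is a symmetric matrix of differential operators of order
at most one, with bounded smooth coefficients. The \emph{block} $1_zr1_{z'}$
vanishes unless $\dist(z,z')\le1$. For $0<\theta<1$ we have
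\begin{equation}\label{e-rblock}
 \|\omega^{-\theta}\,1_zr1_{z'}\,\omega^{\theta-1}\|\le C_\theta .
\end{equation}
For the differential part this holds for $\theta=0$, by symmetry for
$\theta=1$, and in between by interpolation. For $JVJ^*$ it follows from
\eqref{e-hardy} and \eqref{e-J}.

Similarly, the block
$w_{\mathbf z}=(1_{z_1}\otimes1_{z_2})w(1_{z_1'}\otimes1_{z_2'})$ is
multiplication by
\[
 (\chi_{z_1}\chi_{z_1'})(x_1)\,(\chi_{z_2}\chi_{z_2'})(x_2)\,
 U'^{\,\per}(x_1-x_2).
\]
It vanishes unless $\dist(z_i,z_i')\le1$ for $i=1,2$ and the four indices form
a set of diameter at most $R$. Let $u$ be the periodization of
$(1+|x|)^{-\beta}$. Then $\sum_{z\in\Gamma}u(z)\le C$, and $u$ changes by a
bounded factor between neighbouring sites. By \eqref{e-Uprime}, \eqref{e-hardy}
and \eqref{e-J},
\begin{equation}\label{e-wblock}
 \|\omega_1^{-\theta}\,w_{\mathbf z}\,\omega_1^{\theta-1}\|
 \le C_\theta\,u(z_1-z_2),\qquad0<\theta<1 .
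\end{equation}

\subsection{Truncation}
Let $\ell=L^\eps$, and let $b\ge1$ be a large constant to be chosen below.
Define the spectral projections
\[
 P=1(\omega\le\Lambda),\quad P'=1(\omega\le L^b),\quad S=P'-P,\quad
 \mathbf S=P'\otimes P'-P\otimes P .
\]
They have finite rank. Put $n_z=\sum_j(1_z)_j$ and
$Q_z=\sum_j(\mathsf e1_z)_j$. We let $\cK$ be the space of (anti)symmetric
$N$-particle states of charge $Q_0$ in which all particles are in $\Ran P'$ and
$n_z\le\ell$ for all $z$.

We remove the matrix elements between high momenta by setting
\[
 r^\flat=P'rP'-SrS,\qquad
 w^\flat=(P'\otimes P')w(P'\otimes P')-\mathbf Sw\mathbf S .
\]
Note that $r^\flat=P'rP+PrS$, and similarly for $w^\flat$. Thus in every
remaining term $\omega_1\le\Lambda$ on one side and $\omega_1\le L^b$ on the
other. Use \eqref{e-rblock} and \eqref{e-wblock} with $\theta=\eps/b$ and
$\theta=1-\eps/b$ to get
\begin{equation}\label{e-flat}
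 \|1_zr^\flat1_{z'}\|\le C\ell\Lambda,\qquad
 \|w^\flat_{\mathbf z}\|\le C\ell\Lambda\,u(z_1-z_2).
\end{equation}

For the removed parts we use $\theta=1/2$. Each row and column contains a
bounded number of non-zero blocks. So, with
$\mathsf u=\sum_{z,z'}u(z-z')\,1_z\otimes1_{z'}$,
\[
 \pm SrS\le C\omega S,\qquad
 \pm\mathbf Sw\mathbf S\le C\mathsf u\,\omega_1\mathbf S
 \le C\mathsf u\,(\omega_1S_1+\omega_2S_2).
\]
The last step uses $\mathbf S=S\otimes P'+P\otimes S$ and the fact that
$\omega_1\le\Lambda\le\omega_2$ on the range of $P\otimes S$. On $\cK$ we have
$\sum_{j\ne i}\mathsf u_{ij}\le C\ell$ for each $i$. Therefore the sum of all
removed parts lies, as a form on $\cK$, between $\pm C_2\ell\Sigma$, where
$\Sigma=\sum_j(\omega S)_j$.

We define $\hat H$ as the compression to $\cK$ of
\[
 \sum_j(D+r^\flat)_j+\sum_{i<j}w^\flat_{ij}+C_2\ell\Sigma-c_N .
\]
Then, as forms on $\cK$,
\begin{equation}\label{e-sandwich}
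 \tilde H\le\hat H\le\tilde H+2C_2\ell\Sigma .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p-compare}]
The bound \eqref{e-lower} follows from \eqref{e-tildeE}, \eqref{e-sandwich} and
the min-max principle.

For \eqref{e-upper}, let $\tilde\Psi=J^{\otimes N}\Psi$ and let $\Psi'$ be its
projection onto $\cK$. This projection is implemented by the operators $P'_j$
and $\pi_z:=1(n_z\le\ell)$, which commute with $\omega_1$ and $\Sigma$. By
\eqref{e-J} and Lemma~\ref{l-momentum}, $\|\omega_1^s\tilde\Psi\|^2\le\ell$.
The components of $\tilde\Psi$ are $\prod_j\chi_{z_j}(x_j)\Psi$, and on their
supports $n_z\le2^dn_*$. So Lemma~\ref{l-number} gives
\[
 \|\tilde\Psi-\Psi'\|^2\le O(L^{-\infty})+NL^{-2bs}\ell .
\]
Since $s>1$, we can choose $b$ so large that
\[
 \|\omega_1(\tilde\Psi-\Psi')\|
 \le\|\tilde\Psi-\Psi'\|^{1-1/s}\|\omega_1^s\tilde\Psi\|^{1/s}\le L^{-2d-2}.
\]
In particular $\|\Psi'\|^2\ge1/2$ and $\cK\ne\{0\}$.

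We have $|E_1|\le CN$ by Lemma~\ref{l-mu} and $h\ge-C$. Together with
\eqref{e-rblock} and \eqref{e-wblock}, this gives the rough bound
$|\la f,(\tilde H-E_1)f'\ra|\le CL^{2d}\|\omega_1f\|\|\omega_1f'\|$ for
(anti)symmetric $f,f'$. Hence
\[
 \la\Psi',(\tilde H-E_1)\Psi'\ra
 \le\la\tilde\Psi,(\tilde H-E_1)\tilde\Psi\ra+L^{-1}=\la\cV\ra+L^{-1}.
\]
Moreover,
\[
 \la\Psi',\Sigma\Psi'\ra\le N\Lambda^{1-2s}\|\omega_1^s\tilde\Psi\|^2
 \le\rho L^d\ell\Lambda^{-2\alpha-3}.
\]
Now \eqref{e-sandwich} and Lemma~\ref{l-tail} imply \eqref{e-upper}.

It remains to check that we have a lattice system. View $\cK$ as a subspace of
the Fock space over $\Ran P'=\bigoplus_z1_z\Ran P'$. Consider the bounded
operators on this Fock space which act only on the modes with $z\in X$ and
commute with the particle number, the charge and all $\pi_z$. They leave $\cK$
invariant, and we let $\cA_X$ consist of their restrictions to $\cK$. They are
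even, so (1) holds for fermions as well as for bosons. Property (2) is clear.

Let $D_z$ be the second quantization of $(D+C_2\ell\omega S)1_z$, multiplied by
$\pi_z$, minus $c_N/|\Gamma|$. To define $\Phi_X$, add up the second
quantizations of all blocks of $r^\flat$ and $w^\flat$ whose set of indices is
$X$, and multiply on both sides by $\prod_{z\in X}\pi_z$. These terms sum to
$\hat H$, and translation by $(1,0,\dots,0)$ gives (4).

For a block $O=1_zO1_{z'}$, the Cauchy--Schwarz inequality yields
\[
 \Big|\Big\la f,\sum_jO_jf'\Big\ra\Big|
 \le\|O\|\,\|n_z^{1/2}f\|\,\|n_{z'}^{1/2}f'\| .
\]
The same holds for two-body blocks with $n_{z_1}n_{z_2}$ and
$n_{z_1'}n_{z_2'}$ in place of $n_z$ and $n_{z'}$. So second quantization costs
at most a factor $\ell^2$, and \eqref{e-flat} gives (3) with
$g=C\ell^3\Lambda$. Finally, $\|Q_z\|\le\ell$, and $\|\hat H\|\le L^C$ because
$\omega_j\le L^b$ on $\cK$.
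\end{proof}

\section{Proof of the gap estimate}\label{s-gap}

\subsection{The filling constraint on the lattice}
The next lemma is a version of the fractional LSM theorem of \cite{BBDF2}.
There the range, the strength and the gap are independent of $L$. We need them
to vary like powers of $L$, so we give a full proof. The dressed charge and the
determinant used in it are taken from \cite{BBDF1,BBDF2}, and the filtering in
time goes back to \cite{Hastings}.

\begin{lem}\label{l-lattice}
Fix $\eps>0$, $b\ge1$ and an integer $p\ge1$. Consider a lattice system with
$g\ge1$, integer $R\ge1$ and $\|\hat H\|,\|Q_z\|\le L^b$. Suppose that
\[
 gRL^{\eps-1}\le\gamma\le1\qquad\text{and}\qquad
 \hat E_{p+1}-\hat E_p\ge\gamma\ge2(\hat E_p-\hat E_1).
\]
If $L$ is large, depending only on $d,\eps,b,p$, then $pQ_0/L$ is an integer.
\end{lem}

\begin{proof}
Note that $R\le L^{1-\eps}$, $g\le L$ and $\gamma\ge1/L$. We write $\approx$
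for equality up to $O(L^{-\infty})$ in norm, $\sP$ for the spectral projection
onto the lowest $p$ eigenvalues, and $O(t)=e^{it\hat H}Oe^{-it\hat H}$.

\smallskip\noindent
\emph{Step 1: Propagation.} For $O\in\cA_X$ and $O'\in\cA_Y$ we have the
Lieb--Robinson bound
\begin{equation}\label{e-LR}
 \|[O(t),O']\|\le2|X|\,\|O\|\,\|O'\|\,e^{22g|t|-\dist(X,Y)/R}.
\end{equation}
We recall why the $D_z$ play no role; cf.\ \cite{NRSS}. Let $c_X(t)$ be the
supremum of the left side over the unit ball of $\cA_X$, and let $t\ge0$. With
$D_X=\sum_{z\in X}D_z$, the map $O\mapsto O_t=e^{-itD_X}Oe^{itD_X}$ is a
bijection of this ball, and
$\frac{d}{dt}O_t(t)=i\sum_{Z\cap X\ne\emptyset}[\Phi_Z(t),O_t(t)]$. By the
Jacobi identity, $[O_t(t),O']$ evolves by a unitary conjugation plus a source
term. This gives
\[
 c_X(t)\le c_X(0)+2\sum_{Z\cap X\ne\emptyset}\|\Phi_Z\|\int_0^tc_Z(t')\,dt' .
\]
Iterating, $c_X(t)\le2\|O'\||X|\sum_{k\ge\dist(X,Y)/R}(8gt)^k/k!$, which
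implies \eqref{e-LR}. The same proof works for $t<0$, and also if some of the
terms of $\hat H$ are omitted.

Choose a smooth real function $f$, supported in $[\gamma/2,3L^b]$ and equal to
one on $[\gamma,2L^b]$, with $|f^{(k)}|\le C_k\gamma^{-k}$. Put
$F(\lambda)=(f(\lambda)+f(-\lambda))/\lambda$. For $\varphi\in\{f,F\}$ write
$\varphi(\lambda)=\int\check\varphi(t)e^{it\lambda}dt$ and
\[
 \varphi[O]=\int\check\varphi(t)\,O(t)\,dt .
\]
In an eigenbasis of $\hat H$, this operator has the matrix elements
$\varphi(\hat E_i-\hat E_j)O_{ij}$. For every $k$ we have
$|\check\varphi(t)|\le C_kL^{b+1}(1+\gamma|t|)^{-k}$. Let $t_0=L/(500gR)$. As
$\gamma t_0\ge L^\eps/500$, the integral of $|\check\varphi|$ over $|t|>t_0$ is
$O(L^{-\infty})$. For $|t|\le t_0$ and $\dist(X,Y)\ge L/20$, the exponential in
\eqref{e-LR} is at most $e^{-cL^\eps}$.

\smallskip\noindent
\emph{Step 2: Clustering.} Let $O\in\cA_X$ and $O'\in\cA_Y$ be unitary, with
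$\dist(X,Y)\ge L/20$. The assumption on the spectrum gives
$f[O']\sP=(1-\sP)O'\sP$ and $\sP f[O']=0$. By Step~1,
\begin{equation}\label{e-cluster}
 \sP OO'\sP-\sP O\sP O'\sP=\sP\big[O,f[O']\big]\sP\approx0 .
\end{equation}

\smallskip\noindent
\emph{Step 3: The dressed charge.} Denote by $(a,a']$ the set of sites whose
first coordinate lies in this interval, modulo $L$. For $X\subset\Gamma$ let
$Q_X=\sum_{z\in X}Q_z$. If $X\subset X'$, then $\cA_X$ commutes with
$Q_{X'}=Q_0-Q_{\Gamma\setminus X'}$. Put
\[
 I_a=\sum_X[\Phi_X,Q_{(a,a+R]}]\in\cA_{(a-R,a+R]},
\]
where the sum runs over the sets that meet both $(a-R,a]$ and $(a,a+R]$. Let
$m$ be $\lfloor L/2\rfloor$ or $\lfloor L/2\rfloor+1$. Then
$[\hat H,Q_{(0,m]}]=I_0-I_m$.

Since $F$ is real and odd and $I_a^*=-I_a$, the operator $K_a=F[I_a]$ is
self-adjoint. Also $K_{a+1}=\tau K_a\tau^*$. Define
\[
 \bar Q_m=Q_{(0,m]}-K_0+K_m .
\]
Its matrix elements are those of $Q_{(0,m]}$ multiplied by
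$1-\lambda F(\lambda)$, where $\lambda=\hat E_i-\hat E_j$. They vanish for
$|\lambda|\ge\gamma$, so $\bar Q_m$ commutes with $\sP$. As $\tau$ commutes
with $\sP$, we have $\Tr\sP K_0=\Tr\sP K_m$ and
$\Tr\sP Q_{(a,a+1]}=pQ_0/L$. Thus, with determinants taken on $\Ran\sP$,
\begin{equation}\label{e-det}
 \det\big(\sP e^{2\pi i\bar Q_m}\sP\big)=e^{2\pi impQ_0/L}.
\end{equation}

\smallskip\noindent
\emph{Step 4: Factorization.} Let $n=\lfloor L/10\rfloor$ and $Y_a=(a-n,a+n]$.
Define $K_a'$ like $K_a$, but using the dynamics generated by those terms of
$\hat H$ whose indices lie in $Y_a$. Then $K_a'\in\cA_{Y_a}$ is self-adjoint,
and $K_{a+1}'=\tau K_a'\tau^*$.

By Duhamel's formula, the two evolutions of $I_a$ differ in norm by at most the
time integral of the norms of the commutators of the restricted evolution with
the $\Phi_Z$ that meet both $Y_a$ and its complement. These sets $Z$ have
distance at least $n-2R\ge L/20$ from $(a-R,a+R]$. So $K_a'\approx K_a$ by
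Step~1.

Hence $\bar Q_m$ is, up to $O(L^{-\infty})$, the sum of the three operators
\[
 Q_{(0,n]}-K_0',\qquad Q_{(n,m-n]},\qquad Q_{(m-n,m]}+K_m' .
\]
They belong to the algebras of disjoint sets, and the middle one has integer
spectrum. Therefore $e^{2\pi i\bar Q_m}\approx OO_m'$, where
\[
 O=e^{2\pi i(Q_{(0,n]}-K_0')}\in\cA_{Y_0},\qquad
 O_m'=e^{2\pi i(Q_{(m-n,m]}+K_m')}\in\cA_{Y_m}.
\]
From \eqref{e-det} and \eqref{e-cluster} we get
\[
 e^{2\pi impQ_0/L}\approx\det(\sP O\sP)\,\det(\sP O_m'\sP).
\]
The right side is the same for both values of $m$, because
$O_{m+1}'=\tau O_m'\tau^*$. It follows that $e^{2\pi ipQ_0/L}\approx1$. Since
$pQ_0$ is an integer, $|e^{2\pi ipQ_0/L}-1|$ is either zero or at least $4/L$.
For large $L$ it must be zero.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{t-main}]
Put $\gamma_0=L^{-\kappa}$ and suppose that $E_q-E_1>\gamma_0$. Choose
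$\eps>0$ so that the left side of \eqref{e-kappa} is at most $1-8\eps$. Apply
Proposition~\ref{p-compare} with
\[
 \Lambda=L^{\frac{d+\kappa}{2\alpha+3}+2\eps},\qquad
 R=\Big\lceil L^{\frac{d+2\kappa}{\beta+2}+\eps}\Big\rceil .
\]
Since $2\alpha+3>2$, the error term in \eqref{e-upper} is
$O(L^{-\kappa-\eps})$. The strength $g=CL^{3\eps}\Lambda$ obeys
\begin{equation}\label{e-speed}
 gRL^{\eps-1}\le CL^{-\kappa-\eps}.
\end{equation}
The number $\Tr Q_{(0,1]}=(\dim\cK)\,Q_0/L$ is an integer, so $\dim\cK\ge q$.
By \eqref{e-lower} and \eqref{e-upper}, $\hat E_q-\hat E_1\ge\gamma_0/2$ for
large $L$.

Let $p$ be the largest integer in $[1,q-1]$ with
$\hat E_p-\hat E_1\le3^{p-q}\gamma_0/2$, and put $\gamma=3^{p-q}\gamma_0$. Then
$\hat E_{p+1}-\hat E_1\ge3\gamma/2$, and so
\[
 \hat E_{p+1}-\hat E_p\ge\gamma\ge2(\hat E_p-\hat E_1).
\]
By \eqref{e-speed}, Lemma~\ref{l-lattice} applies for large $L$. It shows that
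$pQ_0/L$ is an integer. As $p<q$, this contradicts the hypothesis on the
denominator of $Q_0/L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-odd}]
We may assume that the ground state is unique. Let $Q$ be the number of
particles with spin up. Flipping all spins commutes with $H$ and turns $Q$ into
$N-Q$, so the ground state has charge $Q_0=N/2$. Then $Q_0/L$ is half an odd
integer, and Theorem~\ref{t-main} applies with $q=2$.
\end{proof}

\end{document}
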